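\documentclass[letterpaper]{amsart}
\usepackage{tikz-cd}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\tD}{\widetilde{\mathscr{D}}}
\newcommand{\tO}{\widetilde{\mathscr{O}}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\newcommand{\tp}{\widetilde{\partial}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
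\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bV}{\mathbf{V}}

\title[A short proof of logarithmic comparison]{A short proof of the logarithmic comparison theorem for mixed Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of Wei's logarithmic comparison theorem \cite{Wei17}. That theorem recovers the localization and the dual localization of a mixed Hodge module, with their Hodge filtrations, from one step of the Kashiwara--Malgrange filtration, regarded as a log-$\mathscr{D}$-module. Our proof consists of one diagram and the graded Nakayama lemma. The same method shortens the proof of the accompanying direct image theorem and extends it to targets with a normal crossing boundary.

Varieties are smooth and complex, and mixed Hodge modules are algebraic. As in \cite{Wei17}, we compute in local analytic coordinates. A tilde denotes the Rees construction, with variable $z$ of degree one. Thus $\tD_X=\bigoplus_pF_p\mathscr{D}_X\cdot z^p$ and $\tO_X=\mathscr{O}_X[z]$. Modules are graded, and are right modules unless we say otherwise. A mixed Hodge module and its underlying $\tD_X$-module are denoted by the same letter.

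Let $D=D_1+\dots+D_n$ be a normal crossing divisor on $X$, and let $\tD_{(X,D)}\subset\tD_X$ be the Rees algebra of logarithmic differential operators. For $S\subset\{1,\dots,n\}$, put $D_S=\sum_{i\in S}D_i$. If $j:X\setminus D\to X$ is the inclusion, we write $\cM[*D]=j_*j^{-1}\cM$ and $\cM[!D]=j_!j^{-1}\cM$, formed in the category of mixed Hodge modules. The symbol $\star$ stands for either $*$ or $!$.

\begin{definition}\label{D:log}
Let $\cM$ be a mixed Hodge module which is V-compatible with respect to $D$. (This hypothesis of \cite{Wei17} is recalled in Definition \ref{D:compatible}. It is automatic for smooth $D$.) With $\bV^D$ the multi-indexed Kashiwara--Malgrange filtration, set
$$\cM[*\log D]=\bV^D_{\mathbf 0}\left(\cM[*D]\right),\qquad \cM[!\log D]=\bV^D_{<\mathbf 0}\left(\cM[!D]\right).$$
\end{definition}

The comparison theorem has two forms, \cite[Theorems 1 and 2]{Wei17}. The first concerns Spencer complexes.

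\begin{theorem}\label{T:Sp}
For $\cM$ as in Definition \ref{D:log} and $\star\in\{*,!\}$, the natural morphism
$$\Sp_{(X,D)}\left(\cM[\star\log D]\right)\to\Sp_X\left(\cM[\star D]\right)$$
is a quasi-isomorphism of complexes of graded $\mathbb{C}_X[z]$-modules.
\end{theorem}

The second concerns the modules themselves.

\begin{theorem}\label{T:tensor}
Let $\cM$ be as in Definition \ref{D:log}, let $\star\in\{*,!\}$, and let $S\subset I\subset\{1,\dots,n\}$. Then the natural morphism
$$\cM[\star D][\star\log D_I]\Lotimes_{\tD_{(X,D_I)}}\tD_{(X,D_S)}\to\cM[\star D][\star\log D_S]$$
is a quasi-isomorphism, and its target is a coherent $\tD_{(X,D_S)}$-module.
\end{theorem}

Wei proves Theorem \ref{T:tensor} first, in two steps. The higher Tor sheaves are shown to vanish by resolving the module, passing to $\operatorname{Gr}^F$, and resolving one ring of symbols over the other. The underived tensor product is then identified by arguments for which the reader is sent to \cite[Lemmas 3.1.2 and 3.1.11]{Moc15}, one for each value of $\star$. A second route, indicated in a remark there, needs free resolutions that are strict for the whole multi-indexed filtration. Related treatments are \cite[Chapters 9 and 11]{SS}, \cite[Appendix B]{ES18} and \cite[Proposition 3.14]{Wei22}. More recently, Davis and Yang \cite[\S5.2]{DY26} have described the localization of an arbitrary mixed Hodge module through their theory of multivariate $V$-filtrations, which in general differ from $\bV^D$.

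We go in the opposite order. Theorem \ref{T:Sp} can be read off from the hypothesis: when one component of $D$ is dropped, the map of Spencer complexes is injective, and its cokernel is the cone of an isomorphism. Theorem \ref{T:tensor} then follows because the Hodge filtration is bounded below. Both steps of the original proof disappear, and no multi-filtered resolution is built. We never examine $\tD_X$ as a module over $\tD_{(X,D)}$, and we use neither eigenvalues nor strictness. The two values of $\star$ are treated together, and coherence is a by-product.

Both ingredients have precedents. Direct comparison of filtered de Rham complexes goes back to Deligne \cite[II.3.13]{De70} and, for modules of normal crossing type, to Saito \cite[3.11]{Sa90}. That a filtered de Rham complex determines its module is the content of Saito's equivalence \cite[\S2.2]{Sa88}, of which we need only an elementary logarithmic fragment, Lemma \ref{L:Nakayama}. The closest precedent for the order of our argument is \cite[\S4]{CN05}. There Calder\'on-Moreno and Narv\'aez-Macarro pass from a de Rham comparison to a tensor product comparison, for unfiltered logarithmic connections along free divisors.

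We add two applications. A projective morphism of log-smooth pairs $f:(X,D^X)\to(Y,D^Y)$ is a projective morphism with $f^{-1}D^Y\subset D^X$. We write $f_\#$ for the logarithmic direct image and $f_+$ for the usual one.

\begin{theorem}\label{T:push}
Let $f$ be as above, and let $\cM$ be V-compatible with respect to $D^X$. Suppose that $D^Y$ is smooth or, more generally, that all $\cH^pf_+(\cM[\star D^X])$ are V-compatible with respect to $D^Y$. Then, for every $p$,
$$\cH^pf_\#\left(\cM[\star\log D^X]\right)\simeq\left(\cH^pf_+(\cM[\star D^X])\right)[\star\log D^Y].$$
In particular, these modules are strict, that is, they have no $z$-torsion.
\end{theorem}

For smooth $D^Y$ this is \cite[Theorem 3]{Wei17}, where the localization along $D^X$ on the right is left implicit. A remark in \cite[\S6]{Wei17} leaves open whether V-compatibility of the direct images suffices when $D^Y$ is singular, and Theorem \ref{T:push} shows that it does. Our proof uses neither graph embeddings nor an appeal to the bifiltered strictness theorem \cite[3.3.17]{Sa88}. For direct images of $V$-multifiltrations in the setting of a product with a fixed log-smooth pair, see \cite{DY26} and compare \cite[\S8]{Ko18}.

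\begin{theorem}\label{T:dual}
Suppose that $\cM$ and its dual $\cM'$ are V-compatible with respect to $D$, as is the case when $D$ is smooth. Then
$$\mathbf{D}_{(X,D)}\left(\cM[*\log D]\right)\simeq\cM'[!\log D],\qquad \mathbf{D}_{(X,D)}\left(\cM[!\log D]\right)\simeq\cM'[*\log D].$$
\end{theorem}

These are the isomorphisms of \cite[Theorem 4]{Wei17}. That theorem also asserts that $\cM'$ inherits V-compatibility from $\cM$. We do not reprove this assertion, which plays no part in the comparison theorem.

Sections 2 and 3 recall the definitions. Theorems \ref{T:Sp} and \ref{T:tensor} are proved in Section 4. The two applications occupy Sections 5 and 6.

\section{Preliminaries}

Let $d=\dim X$. In local arguments we replace the components of $D$ by its branches, and choose coordinates $x_1,\dots,x_d$ with $D_i=\{x_i=0\}$ for $i\le n$. Put $\tp_i=z\partial_i$. The sheaf $\tT_{(X,D)}$ of logarithmic vector fields is free over $\tO_X$ on the commuting elements
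$$(\xi_1,\dots,\xi_d)=(x_1\tp_1,\dots,x_n\tp_n,\tp_{n+1},\dots,\tp_d),$$
all of degree one, and $\tD_{(X,D)}=\bigoplus_{\alpha\in\mathbb{N}^d}\tO_X\xi^\alpha$. When such an element is used as a map, we suppress the shift of grading.

The Spencer complex $\Sp_{(X,D)}(\cP)$ of a $\tD_{(X,D)}$-module $\cP$ has $\cP\otimes_{\tO_X}\wedge^k\tT_{(X,D)}$ in cohomological degree $-k$. In the frame above, it is the Koszul complex of the operators $\xi_1,\dots,\xi_d$ on $\cP$. The functor $\Sp_{(X,D)}$ is exact, and we extend it to complexes by taking total complexes. It is also functorial in the divisor. Namely, let $S\subset I$, and let $\phi:\cP\to\cQ$ be a $\tD_{(X,D_I)}$-linear map to a $\tD_{(X,D_S)}$-module. Then $\phi$ and the inclusion $\tT_{(X,D_I)}\subset\tT_{(X,D_S)}$ induce a morphism of complexes
$$\Sp(\phi):\Sp_{(X,D_I)}(\cP)\to\Sp_{(X,D_S)}(\cQ).$$

The complex $\Sp_{(X,D)}(\tD_{(X,D)})$ is a resolution of $\tO_X$ by locally free left modules, cf.\ \cite[Theorem 3.1.2]{CM99}. Indeed, in the basis $\xi^\alpha$ it is the Koszul complex of the variables of a polynomial ring. Therefore
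\begin{equation}\label{E:Sp}
\Sp_{(X,D)}(\cP)\simeq\cP\Lotimes_{\tD_{(X,D)}}\tO_X,\qquad \cP\otimes_{\tD_{(X,D)}}\tO_X=\cP/\cP\,\tT_{(X,D)}.
\end{equation}

Suppose that the grading of $\cP$ is locally bounded below, as it is for any submodule of a coherent module. A nonzero element of lowest degree in a stalk of $\cP$ cannot lie in $\cP\,\tT_{(X,D)}$. This gives the graded Nakayama lemma:
\begin{equation}\label{E:Nak}
\cP\otimes_{\tD_{(X,D)}}\tO_X=0\quad\Longrightarrow\quad\cP=0.
\end{equation}

\section{Kashiwara--Malgrange filtration}

Let $\cN$ be a mixed Hodge module and $H=\{t=0\}$ a smooth divisor. The Kashiwara--Malgrange filtration $V^H_\bullet\cN$ has the following standard properties; see \cite[\S\S3.1--3.2]{Sa88} or \cite[Chapter 9]{SS}.
\begin{enumerate}
\item[(V1)] It is increasing, exhaustive, and indexed by a finite union of cosets of $\mathbb{Z}$ in $\mathbb{R}$. Each $V^H_a\cN$ is a coherent $\tD_{(X,H)}$-module.
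\item[(V2)] $(V^H_a\cN)t\subset V^H_{a-1}\cN$ and $(V^H_a\cN)\tp_t\subset V^H_{a+1}\cN$.
\item[(V3)] The module $\gr^H_a\cN=V^H_a\cN/V^H_{<a}\cN$ has no $z$-torsion, and $t\tp_t-az$ is nilpotent on it.
\end{enumerate}
Property (V3) is not needed until Section 5. For $\mathbf a\in\mathbb{R}^n$, put
$$\bV^{D_S}_{\mathbf a}\cN=\bigcap_{j\in S}V^{D_j}_{a_j}\cN,\qquad \bV^{D_S}_{<\mathbf a}\cN=\bigcap_{j\in S}V^{D_j}_{<a_j}\cN.$$
Subsheaves of $\cN$ carry the induced filtrations, and $\mathbf 1^i$ is the $i$-th unit vector.

\begin{definition}[{\cite[\S4]{Wei17}}]\label{D:compatible}
Consider, locally and for all $i$ and $\mathbf a$, the maps
\begin{align}
x_i&:\bV^D_{\mathbf a}\cN\to\bV^D_{\mathbf a-\mathbf 1^i}\cN &&(a_i<0),\label{E:x}\\
\tp_i&:\gr^{D_i}_{a_i-1}\bV^{D-D_i}_{\mathbf a}\cN\to\gr^{D_i}_{a_i}\bV^{D-D_i}_{\mathbf a}\cN &&(a_i>0).\label{E:d}
\end{align}
A mixed Hodge module $\cM$ is \emph{V-compatible} with respect to $D$ if these maps are bijective in each of three cases: for $\cN=\cM$; for $\cN=\cM[*D]$, with $a_i=0$ also allowed in (\ref{E:x}); and for $\cN=\cM[!D]$, with $a_i=0$ also allowed in (\ref{E:d}).
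\end{definition}

This holds for every $\cM$ if $D$ is smooth \cite[Chapter 11]{SS}, and for $\cM$ of normal crossing type \cite[\S3]{Sa90}.

From now on, fix a V-compatible $\cM$ and a value of $\star$, and put
$$\cN=\cM[\star D],\qquad\cL_S=\cN[\star\log D_S].$$
Let $c=0$ if $\star=*$. If $\star={!}$, let $c<0$ be so close to $0$ that no $V^{D_j}_\bullet\cN$ jumps in $[c,0)+\mathbb{Z}$. Since $\cN[\star D_S]=\cN$, in both cases we have
$$\cL_S=\bigcap_{j\in S}V^{D_j}_c\cN,\qquad\cL_\emptyset=\cN,\qquad\cL_{\{1,\dots,n\}}=\cM[\star\log D].$$
The hypothesis will be used only in the following form.

\begin{lemma}\label{L:hyp}
Let $i\notin S$, and write $V_a\cL_S=\cL_S\cap V^{D_i}_a\cN$, so that $V_c\cL_S=\cL_{S\cup\{i\}}$. Then the following maps are bijective:
$$x_i:V_c\cL_S\to V_{c-1}\cL_S,\qquad\tp_i:\cL_S/V_{c-1}\cL_S\to\cL_S/V_c\cL_S.$$
\end{lemma}

\begin{proof}
In (\ref{E:x}) and (\ref{E:d}), set $a_j=c$ for $j\in S$ and take the direct limit as $a_j\to\infty$ for $j\notin S\cup\{i\}$. Then (\ref{E:x}), with $a_i=c$, is the first map. From (\ref{E:d}) we see that $\tp_i:\gr^{D_i}_{a-1}\cL_S\to\gr^{D_i}_a\cL_S$ is bijective for all $a>c$; for $c<a<0$ both sides are zero. These are the graded pieces of the second map. The filtrations are discrete and exhaustive, so that map is bijective too.
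\end{proof}

\section{Comparison Theorem}

\begin{proof}[Proof of Theorem \ref{T:Sp}]
We show more generally that, for $S\subset I$, the inclusion $\cL_I\subset\cL_S$ induces a quasi-isomorphism
\begin{equation}\label{E:rho}
\Sp_{(X,D_I)}(\cL_I)\to\Sp_{(X,D_S)}(\cL_S).
\end{equation}
The claim is local, and these maps compose, so we may assume that $I=S\sqcup\{i\}$. By Lemma \ref{L:hyp}, the commutative diagram
$$
\begin{tikzcd}
0\arrow[r]&\cL_I\arrow[r,"x_i"]\arrow[d,"x_i\tp_i"']&\cL_S\arrow[r]\arrow[d,"\tp_i"]&\cL_S/V_{c-1}\cL_S\arrow[r]\arrow[d,"\tp_i"]&0\\
0\arrow[r]&\cL_I\arrow[r,hook]&\cL_S\arrow[r]&\cL_S/V_c\cL_S\arrow[r]&0
\end{tikzcd}
$$
has exact rows, and its last column is an isomorphism.

The frames of $\tT_{(X,D_I)}$ and $\tT_{(X,D_S)}$ differ only in their $i$-th members, $x_i\tp_i$ and $\tp_i$. The other $d-1$ members preserve $V_\bullet\cL_S$ and commute with $x_i$ and $\tp_i$, so they act on the whole diagram. Replace each entry by the Koszul complex of these $d-1$ operators, and take the cones of the columns. The first two cones are the two Spencer complexes. The map between them is (\ref{E:rho}), because $m\otimes(x_i\tp_i\wedge\eta)=mx_i\otimes(\tp_i\wedge\eta)$. So (\ref{E:rho}) is injective, and its cokernel is the third cone, which is acyclic.
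\end{proof}

The passage to Theorem \ref{T:tensor} involves no Kashiwara--Malgrange filtration.

\begin{lemma}\label{L:Nakayama}
Let $S\subset I$, and put $A=\tD_{(X,D_I)}$ and $B=\tD_{(X,D_S)}$. Let $\phi:\cP\to\cQ$ be an $A$-linear map from an $A$-module to a $B$-module, both with gradings locally bounded below. If $\Sp(\phi)$ is a quasi-isomorphism, then so is $\cP\Lotimes_AB\to\cQ$.
\end{lemma}

\begin{proof}
We work in a stalk. Choose a graded free resolution $E\to\cP$ whose terms vanish below the lowest degree of $\cP$. Consider the commutative square
$$
\begin{tikzcd}
\Sp_{(X,D_I)}(E)\arrow[r]\arrow[d]&\Sp_{(X,D_S)}(E\otimes_AB)\arrow[d]\\
\Sp_{(X,D_I)}(\cP)\arrow[r,"\Sp(\phi)"]&\Sp_{(X,D_S)}(\cQ).
\end{tikzcd}
$$
The left arrow is a quasi-isomorphism because $\Sp$ is exact. The top arrow is one because $E$ is free and the Spencer complexes of $A$ and $B$ both resolve $\tO_X$. Hence the right arrow is a quasi-isomorphism. By (\ref{E:Sp}), the cone $C$ of $E\otimes_AB\to\cQ$ therefore satisfies $C\Lotimes_B\tO_X=0$.

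If $C$ were not acyclic, it would have a last nonzero cohomology module $G$. The grading of $G$ is bounded below, and $G\otimes_B\tO_X=0$ by right exactness. This contradicts (\ref{E:Nak}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tensor}]
By (\ref{E:rho}), Lemma \ref{L:Nakayama} applies to the inclusion $\cL_I\subset\cL_S$. This gives the quasi-isomorphism.

For coherence, take $\cH^0$ of (\ref{E:rho}) for the pair $\emptyset\subset S$ and reduce modulo $z$:
$$\cL_S/\big(\cL_S\,z+\cL_S\,\tT_{(X,D_S)}\big)\simeq\cN/\big(\cN z+\cN\,\tT_X\big).$$
Locally $\cN$ is generated in degrees $\le p$, for some $p$. Both quotients then vanish in degrees $>p$, so $\cL_S$ is generated over $\tD_{(X,D_S)}$ by its finitely many nonzero graded pieces of degree $\le p$. By (V1), every graded piece of $\cL_S$ is a finite intersection of coherent subsheaves of a coherent $\mathscr{O}_X$-module. Thus $\cL_S$ is the Rees module of a good filtration, and so it is coherent.
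\end{proof}

\section{Pushforward functor}

Theorems \ref{T:push} and \ref{T:dual} both follow from a criterion for recognizing the modules of Definition \ref{D:log}. We consider polynomials $b(s)=\prod_k(s-a_kz)$ with real $a_k$, and call the $a_k$ the roots of $b$. We say that $b$ has \emph{type $*$} if all its roots are $\le0$, and \emph{type $!$} if all its roots are $<0$.

\begin{prop}\label{P:recognition}
Let $(Y,D^Y)$ be a log-smooth pair, put $A=\tD_{(Y,D^Y)}$, and let $\cK$ be a bounded complex of $A$-modules with coherent cohomology. Assume the following for all $p$.
\begin{enumerate}
\item[(a)] The module $\cN^p:=\cH^p(\cK\Lotimes_A\tD_Y)$ is of the form $\cM^p[\star D^Y]$, for a V-compatible mixed Hodge module $\cM^p$.
\item[(b)] For each local branch $H=\{t=0\}$ of $D^Y$, put $\cK_H=\cK\Lotimes_A\tD_{(Y,H)}$. Then $\cH^p\cK_H/(\cH^p\cK_H)t$ is locally killed by $b(t\tp_t)$, for some $b$ of type $\star$.
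\end{enumerate}
Then the natural map $\phi^p:\cH^p\cK\to\cN^p$ is an isomorphism onto $\cL^p:=\cM^p[\star\log D^Y]$.
\end{prop}

\begin{proof}
We work in a stalk, and first show that $\phi^p$ takes values in $\cL^p$, by the usual uniqueness argument for $V$-filtrations. Given $H$, let $W$ be the image of $\cH^p\cK_H$ in $\cN^p$. It contains the image of $\phi^p$. It is finitely generated over $\tD_{(Y,H)}$, so $W\subset V^H_a\cN^p$ for some $a$. Since $Wb(t\tp_t)\subset Wt\subset V^H_{a-1}\cN^p$, the image of $W$ in $\gr^H_a\cN^p$ is killed by $b(t\tp_t)$, as well as by a power of $t\tp_t-az$. If $a$ is not a root of $b$, this image is then killed by a power of $z$, and so it vanishes by (V3). After finitely many such steps we get $W\subset V^H_0\cN^p$ if $\star=*$, and $W\subset V^H_{<0}\cN^p$ if $\star={!}$. As $H$ was arbitrary, $\phi^p$ maps to $\cL^p$.

Now let $p$ be such that $\cH^q\cK=0$ for $q>p$. Right exactness and Theorem \ref{T:tensor} give
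$$\cH^p\cK\otimes_A\tD_Y\simeq\cN^p\simeq\cL^p\Lotimes_A\tD_Y.$$
So $\phi^p:\cH^p\cK\to\cL^p$ becomes an isomorphism after applying $\otimes_A\tD_Y$. This functor therefore kills its cokernel, and hence so does $\otimes_A\tO_Y$. By (\ref{E:Nak}), $\phi^p$ is onto $\cL^p$. Since $\operatorname{Tor}_1^A(\cL^p,\tD_Y)=0$, the same reasoning applies to the kernel. Thus $\cH^p\cK\simeq\cL^p$.

In particular, $\cH^p\cK\Lotimes_A\tD_Y$ is concentrated in degree zero. Replacing $\cK$ by $\tau_{<p}\cK$ therefore leaves $\cN^q$ and $\phi^q$ unchanged for $q<p$, and the previous paragraph applies again. We conclude by descending induction.
\end{proof}

Two observations will be used to check (b). First, let $i\in S$. By Lemma \ref{L:hyp}, $x_i$ is injective on $\cL_S$, and $\cL_S/\cL_Sx_i$ embeds in $V^{D_i}_c\cN/V^{D_i}_{c-1}\cN$. So (V3) provides a polynomial $b_i$ with
\begin{equation}\label{E:b}
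(\cL_S/\cL_Sx_i)\,b_i(x_i\tp_i)=0,\qquad\text{all roots of $b_i$ in }\begin{cases}(-1,0]&\text{if }\star=*,\\ {[-1,0)}&\text{if }\star={!}.\end{cases}
\end{equation}
Second, $x_i\tD_{(X,D_S)}=\tD_{(X,D_S)}x_i$ is a two-sided ideal, and $x_i\tp_i$ is central modulo this ideal.

For a projective morphism $f:(X,D^X)\to(Y,D^Y)$, the pushforward is
$$f_\#\cP=\mathbf{R}f_*\big(\cP\Lotimes_{\tD_{(X,D^X)}}\cQ\big),\qquad\cQ=\tO_X\otimes_{f^{-1}\tO_Y}f^{-1}\tD_{(Y,D^Y)}.$$
It sends coherent modules to bounded complexes with coherent cohomology. As usual, this is seen by resolving by induced modules $\mathcal G\otimes\tD_{(X,D^X)}$, with $\mathcal G$ coherent over $\mathscr{O}_X$, whose pushforwards are $\mathbf{R}f_*\mathcal G\otimes\tD_{(Y,D^Y)}$. From Saito's theory \cite[2.11, 2.14 and \S4]{Sa90} we use that $\cH^pf_+$ preserves mixed Hodge modules and turns $[\star f^{-1}D^Y]$ into $[\star D^Y]$.

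\begin{proof}[Proof of Theorem \ref{T:push}]
Put $A=\tD_{(X,D^X)}$ and $\cL=\cM[\star\log D^X]$. We apply Proposition \ref{P:recognition} to $\cK=f_\#\cL$. By the projection formula and Theorem \ref{T:tensor},
$$\cK\Lotimes_{\tD_{(Y,D^Y)}}\tD_Y\simeq f_+\big(\cL\Lotimes_A\tD_X\big)\simeq f_+\big(\cM[\star D^X]\big).$$
Since $f^{-1}D^Y\subset D^X$, the cohomology modules of this complex are unchanged by $[\star D^Y]$. This gives (a).

In the same way, $\cK_H$ is the pushforward of $\cL$ to $(Y,H)$. To check (b) we may therefore assume $D^Y=H=\{t=0\}$. Put $\theta=t\tp_t$. The long exact sequence for right multiplication by $t$ on $\cQ$ gives a $\theta$-equivariant injection
$$\cH^p\cK/(\cH^p\cK)t\hookrightarrow R^pf_*\big(\cL\Lotimes_A\cQ/\cQ t\big).$$
Products of polynomials of type $\star$ have type $\star$. By properness and the hypercohomology spectral sequence, it is thus enough to kill the cohomology sheaves of $\cL\Lotimes_A\cQ/\cQ t$ by such a polynomial in $\theta$, locally on $X$.

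Locally $f^*t$ is a unit times a monomial $x^{\mathbf r}$ in the equations of $D^X$, and $\cQ t=x^{\mathbf r}\cQ$. Raising one exponent at a time, we filter $\cQ/\cQ t$ by finitely many sub-bimodules, with quotients
$$\cR=x^{\mathbf k}\cQ/x_ix^{\mathbf k}\cQ,\qquad0\le k_i<r_i.$$
In coordinates $(t,y_2,y_3,\dots)$ on $Y$, the chain rule reads
$$x_i\tp_i\cdot(g\otimes P)=zx_i\partial_i(g)\otimes P+g\,\frac{x_i\partial_i(f^*t)}{f^*t}\otimes\theta P+\sum_lg\,x_i\partial_i(f^*y_l)\otimes\tp_{y_l}P.$$
Since $\theta$ is central modulo $t$, and $x_i$ divides $f^*t$, the left action of $x_i\tp_i$ on $\cR$ equals the right action of $r_i\theta+k_iz$. As $x_i$ is injective on $\cL$ and kills $\cR$, we have
$$\cL\Lotimes_A\cR\simeq(\cL/\cL x_i)\Lotimes_{A/Ax_i}\cR.$$
A central element of $A/Ax_i$ acts on Tor in the same way through either factor. So, by (\ref{E:b}), the cohomology of this complex is killed by $b_i(r_i\theta+k_iz)$. The roots of this polynomial in $\theta$ are the numbers $(a-k_i)/r_i$, with $a$ a root of $b_i$. Up to a nonzero constant it therefore has type $\star$, which proves (b).
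\end{proof}

\begin{remark*}
If all $\cH^pf_+(\cM[\star D^X])$ restrict to variations of mixed Hodge structure on $Y\setminus D^Y$, then they are of normal crossing type, and Theorem \ref{T:push} applies. In this situation \cite[\S6]{Wei17} obtains the isomorphism after taking a double dual. The theorem shows that the double dual is not needed.
\end{remark*}

\section{Duality functor}

For $A=\tD_{(X,D)}$, the sheaf $\tw_X\otimes_{\tO_X}A$ has two commuting right $A$-module structures. The trivial one is right multiplication on $A$. In the tensor one, functions act on $\tw_X$, and a vector field $\xi$ sends $\omega\otimes P$ to $\omega\xi\otimes P-\omega\otimes\xi P$. The dual of $\cP$ is
$$\mathbf{D}_{(X,D)}\cP=\mathbf{R}\mathcal{H}om_A\big(\cP,\tw_X\otimes A\big)[d].$$
Here $\mathcal{H}om$ is taken for the tensor structure, and $A$ acts on the result through the trivial one. The dual mixed Hodge module is $\cM'=\mathbf{D}_X\cM$, and $\mathbf{D}_X$ exchanges $[*D]$ and $[!D]$ \cite[\S4]{Sa90}.

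\begin{proof}[Proof of Theorem \ref{T:dual}]
Let $\star'$ be the symbol other than $\star$. We apply Proposition \ref{P:recognition}, for $\star'$, to $\cK=\mathbf{D}_{(X,D)}(\cM[\star\log D])$. The module $\cM[\star\log D]$ is coherent, so locally it has a finite free resolution. Hence $\cK$ is bounded with coherent cohomology, and duality commutes with extension of scalars. Theorem \ref{T:tensor} now gives
$$\cK\Lotimes_{\tD_{(X,D)}}\tD_{(X,D_S)}\simeq\mathbf{D}_{(X,D_S)}\cL_S.$$
For $S=\emptyset$ the right side is $\cM'[\star'D]$, which proves (a).

For (b), take $S=\{i\}$ and $H=D_i$, and put $\theta=x_i\tp_i$ and $\bar A=\tD_{(X,H)}/\tD_{(X,H)}x_i$. As before, the long exact sequence and the injectivity of $x_i$ on $\cL_S$ give
$$\cH^p\cK_H/(\cH^p\cK_H)x_i\hookrightarrow\mathcal{E}xt^{p+d}_{\tD_{(X,H)}}\big(\cL_S,\tw_X\otimes\bar A\big)\simeq\mathcal{E}xt^{p+d}_{\bar A}\big(\cL_S/\cL_Sx_i,\tw_X\otimes\bar A\big).$$
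The form $\omega=dx_1\wedge\dots\wedge dx_d$ satisfies $\omega\theta=-z\omega$, and $\theta$ is central in $\bar A$. So the tensor action of $\theta$ on $\tw_X\otimes\bar A$ is the trivial action of $-\theta-z$. By (\ref{E:b}), the last sheaf is killed by $b_i(-\theta-z)$. The map $a\mapsto-1-a$ exchanges $(-1,0]$ and $[-1,0)$, so this polynomial has type $\star'$, up to sign.
\end{proof}

\end{document}
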